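\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cP{\mathcal P}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\eps{\varepsilon}
\newcommand\Enc{\textsc{Encode}}
\newcommand\Dec{\textsc{Decode}}
\SetKwProg{Fn}{function}{}{}

\title{\textbf{Optimal exact-size sampling for partial orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that draws an exactly uniform partial order on $n$ labelled
points in expected time $O(n^2)$. On average it uses $\log_2 P_n+O(1)$ random
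bits, where $P_n$ is the number of such orders. To our knowledge, no exact
sampler running in expected polynomial time was previously known. The algorithm
comes from a peeling process for Hasse diagrams, which also yields a
polynomial-time encoding of partial orders within one bit of the optimum. We
obtain exact samplers for unlabelled orders, for finite topologies, and for
orders with a prescribed quadratic number of covering pairs as well.
\end{abstract}

\section{Introduction}

Random partial orders serve as test inputs for algorithms on precedence
constraints, as a testing ground for conjectures in order theory, and as
configurations in the causal set approach to quantum gravity~\cite{HRSS}. Several
models are in use~\cite{Brightwell}. The most basic one gives the same
probability to each of the $P_n$ partial orders on $\{1,\dots,n\}$.

There are three general ways of sampling from a combinatorial class. The
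recursive method~\cite{FZV} requires a counting recurrence, and the Boltzmann
method~\cite{DFLS} requires a specification. Markov chains require neither, but
their output is in general only approximately uniform. Recently, Gabryelski,
Go{\l}\k{e}biewski and P\'epin~\cite{GGP} adapted the Boltzmann method to
digraphs and obtained an exact sampler for directed acyclic graphs (DAGs) whose
use of random bits is asymptotically optimal. They cut a DAG into layers, or peel
it into a sequence of small pieces. The sizes are settled first, at little cost,
and almost all the edges are then filled in by independent coin flips.

This paper deals with the exact uniform generation of partial orders, for which
no usable recurrence or specification is known. The values of $P_n$ come from
large computer enumerations, which have now reached
$n=20$~\cite{BM,Ayala,Twenty}. Markov chain samplers were proposed by Henson,
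Rideout, Sorkin and Surya~\cite{HRSS} and by Kozie{\l} and
Sulkowska~\cite{KS}; we know of no polynomial bound on their mixing times.
Kleitman and Rothschild~\cite{KR} proved that almost all partial orders have
three layers, and Brightwell, Pr\"omel and Steger~\cite{BPS} gave a shorter proof.
Drawing a random three-layer order is therefore asymptotically correct. However,
it never produces a chain of four elements, and orders with such a chain have
probability at least $2^{-O(n)}$. This is far too large to be repaired by
occasionally listing all $2^{n^2/4+O(n)}$ orders.

Our first contribution is a \textbf{polynomial-time encoding of partial orders
with almost no redundancy} (Theorem~\ref{thm:code}). It maps the orders on $n$
points injectively to an interval of $(1+O(e^{-\gamma n}))P_n$ integers, where
$\gamma>0$. For comparison, the representation of Munro and Nicholson~\cite{MN}
takes $n^2/4+o(n^2)$ bits; unlike ours, it also answers queries quickly. Our
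second contribution is an \textbf{exact uniform sampler that runs in expected
time $O(n^2)$ and uses $\log_2P_n+O(1)$ random bits on average}
(Theorem~\ref{thm:main}). No exact sampler can use fewer than $\log_2P_n$ bits on
average~\cite{KY}. We also sample and asymptotically count the orders with $m$
covering pairs when $m/n^2$ stays in a compact subset of $(0,1/4)$
(Theorem~\ref{thm:nm}), and we sample unlabelled orders and finite topologies
(Theorem~\ref{thm:unlabelled}).

From~\cite{GGP} we take a Boltzmann weight on edges and the choice of sizes before
edges. Layers and iterated peeling also appear there. In our setting the peeled
pieces have bounded size, each of them is exponentially unlikely, and the process
ends at a layered core. The idea of bounding an exceptional family by deleting a
few vertices whose neighbourhoods have few possible values is due to Kleitman and
Rothschild. Our peeling rules are variants of those in~\cite{KR,EKR,BPS}, and we
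claim no novelty for the estimate of $P_n$ that they give. What we add is a short
list of rules that can be detected and undone in polynomial time, and that covers
every order. Sampling exactly from upper bounds, with restarts, follows
Wormald~\cite{Wormald}.

Section~\ref{sec:def} introduces diagrams and layerings.
Section~\ref{sec:peeling} describes the peeling process and turns it into a
sequential specification. Section~\ref{sec:exact} derives the samplers. Our
results are theoretical: the hidden constants are very large, as we discuss in
Section~\ref{sec:impl}.

\section{Definitions and basic properties}\label{sec:def}

We write $[n]=\{1,\dots,n\}$. Time is measured on a RAM with words of
$O(\log n)$ bits, and drawing one fair bit takes one step. We use two standard
primitives~\cite{KY,Lumbroso}. A Bernoulli variable with a rational parameter can
be drawn with at most two bits on average, in expected time linear in the length
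of the parameter. A uniform integer in $[0,M)$ can be drawn with at most
$\log_2M+2$ bits on average, and $O(1)$ additions and comparisons per bit.

\subsection{Diagrams}

A \emph{diagram} is a DAG in which no arc $x\to y$ is accompanied by a directed
path of length at least two from $x$ to $y$. The diagrams on a set are exactly the
Hasse diagrams of the partial orders on that set, and their arcs are the covering
pairs. Let $\cP_n$ be the set of diagrams on $[n]$. If $H$ is a diagram and $R$ is
a set of vertices, then the induced subgraph $H-R$ is again a diagram. When $R$ is
known, we identify $H-R$ with an element of $\cP_{n-|R|}$ by increasing
relabelling.

Adjacency, degrees, walks and connectivity refer to the underlying undirected
graph, and $N(v)$ is the set of neighbours of $v$. For adjacent vertices, set
$\operatorname{sg}(x,y)=1$ if $x\to y$ and $\operatorname{sg}(x,y)=-1$ if
$y\to x$.

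\begin{lemma}[Short cycles]\label{lem:cycles}
A diagram has no triangle, and the signs along any closed walk of length four
sum to zero.
\end{lemma}

\begin{proof}
A diagram has no cycle in which all arcs, or all arcs but one, point the same way
round. This rules out triangles, and forces a cycle of length four to have two
arcs in each direction. A closed walk of length four that is not a cycle crosses
each of its arcs equally often in both directions.
\end{proof}

\subsection{Layerings and Boltzmann weights}

Fix a rational constant $\alpha\in(0,1/8]$. Throughout, $w$ is a rational number
in $[\alpha,1/\alpha]$ and $b=1+w$. An object with $m$ arcs has \emph{weight}
$w^m$. For a class $\mathcal A_n$, we write $A_{n,m}$ for the number of its
members with $m$ arcs, $A_n(w)=\sum_mA_{n,m}w^m$ for its total weight, and
$A_n=A_n(1)$. Implied constants depend only on $\alpha$. So does $\gamma>0$, which
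may decrease from one statement to the next. Polynomial time means polynomial in
$n$ and the length of $w$. A reader interested only in the uniform distribution
may take $w=1$.

A \emph{layering} of a digraph is an integer function $h$ on its vertices such
that $h(y)=h(x)+1$ for every arc $x\to y$. The set $h^{-1}(i)$ is \emph{layer}
$i$. A digraph that has a layering is a diagram. A connected digraph has at most
one layering up to an additive constant, and a graph search finds it.

Let $\cK_n$ be the set of pairs $(h,H)$ where $h\colon[n]\to\{1,2,3\}$ is a
layering of $H$. Such a pair is \emph{proper} if $H$ is connected and $h$ takes
the value $1$. Distinct proper pairs have distinct diagrams. Summing over the size
$s$ of layer $2$ gives
\begin{equation}\label{eq:K}
K_{n,m}=\sum_{s=0}^n\binom ns2^{n-s}\binom{s(n-s)}m,
\qquad
K_n(w)=\sum_{s=0}^n\binom ns2^{n-s}b^{s(n-s)}.
\end{equation}
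Let $\cL_n$ be the set of pairs $(h,H)$ where $h$ is a layering of $H$ that maps
$[n]$ \emph{onto} $\{1,2,3,4\}$. We call a quantity \emph{negligible} if it is
$O(e^{-\gamma n})K_n(w)$.

\begin{lemma}[Weights of layered diagrams]\label{lem:layers}
The following statements hold.
\begin{enumerate}
\item[(a)] $K_n(w)=\Theta\bigl(n^{-1/2}\,2^{3n/2}\,b^{n^2/4}\bigr)$.
\item[(b)] $K_n(w)\ge b^{j(2n-j-1)/4}K_{n-j}(w)$ for $0\le j\le n$.
\item[(c)] $L_n(w)$ is negligible.
\item[(d)] The total weight of the improper pairs of $\cK_n$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $s(n-s)=n^2/4-(s-n/2)^2$. The term $s=\lfloor n/2\rfloor$
of~\eqref{eq:K} gives the lower bound. For the upper bound, replace each binomial
coefficient by the central one and use $\sum_s2^{n/2-s}b^{-(s-n/2)^2}=O(1)$.

(b) Take a pair in $\cK_{n-1}$ whose middle layer has size $s$. The ways of adding
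the vertex $n$ have total weight $b^{n-1-s}+2b^s\ge b^{(n-1)/2}$. Hence
$K_n(w)\ge b^{(n-1)/2}K_{n-1}(w)$, and we iterate.

(c) Let $n_1,\dots,n_4\ge1$ be the layer sizes and $t=n_2+n_4$. For a given $h$,
the diagrams have total weight $b^{t(n-t)-n_1n_4}$. By symmetry, and at the price
of a factor $2$, assume $n_1\le n_4$. Then $n_1n_4\ge n_1(n_1-1)+n_4$. Choosing the
union of layers $2$ and $4$, then layer $4$, then layer $1$, we get
\[
L_n(w)\le2\sum_{t}\binom ntb^{t(n-t)}\Bigl(1+\frac1b\Bigr)^{t}
\sum_{n_1\ge1}n^{n_1}b^{-n_1(n_1-1)}
\le e^{O(\log^2n)}\,2^n\,b^{n^2/4}\Bigl(1+\frac1b\Bigr)^{n/2}.
\]
Since $1+1/b\le1+1/(1+\alpha)<2$, the claim follows from (a).

(d) The pairs with an empty first layer have weight at most $2^nb^{n^2/4}$, which
is negligible by (a). Using (b) and $K_j(w)\le3^jb^{j^2/4}$, the disconnected pairs
have weight at most
\[
\sum_{1\le j\le n/2}\binom njK_j(w)K_{n-j}(w)
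\le K_n(w)\sum_{j\ge1}^{\lfloor n/2\rfloor}\bigl(3n\,b^{-(n-1)/4}\bigr)^j,
\]
which is negligible too.
\end{proof}

\section{A peeling process for partial orders}\label{sec:peeling}

By Lemma~\ref{lem:layers}, adding $\rho=O(1)$ vertices multiplies the weight of
the layered diagrams by about $b^{\rho n/2}$. We shall peel off a set of $\rho$
vertices whenever its arcs can be described at an exponentially smaller cost. We
first define such sets, and then show that a diagram with no such set is layered.

\subsection{Peelable sets}

We choose the following constants in order, so that each inequality holds for all
$w\in[\alpha,1/\alpha]$:
\begin{itemize}
\item a rational $\kappa\in(0,1]$ with $1-(w/b)^3\le b^{-\kappa}$, and
$\eps=\kappa/100$;
\item a rational $\delta\in(0,1)$ with $\binom nj(2w)^j\le b^{n/4}$ for all $n$
and all $j<\delta n$;
\item an integer $q\ge4$ with $2(1+qw)^2\le b^{(q-1)\eps}$;
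\item an integer $n_0\ge\max(2q/\delta,\alpha^{-3})$.
\end{itemize}
The constant $\delta$ exists because
$\binom nj(2w)^j\le(2e/(\alpha\delta))^{\delta n}$ for $j<\delta n$.

Let $H\in\cP_n$ with $n\ge n_0$. Call $H$ \emph{thick} if all its degrees are at
least $\delta n$. In that case, let $Q_v$ consist of the $q$ neighbours of $v$
with the smallest labels, and let
\[
T_v=\{u\in[n] : u\text{ has at most two neighbours in }Q_v\}.
\]
As there are no triangles, a neighbour of $v$ has no neighbour in $Q_v$, and so
$N(v)\subseteq T_v$. Allowing two neighbours in the definition will let us delete
up to two vertices of $Q_v$.

\begin{definition}\label{def:peel}
A set $R$ of vertices is \emph{peelable} in each of the following cases.
\begin{enumerate}
\item[(P1)] $R=\{v\}$, where $v$ has degree less than $\delta n$.
\item[(P2)] $H$ is thick and $R=Q_v$, where $|T_v|>(1/2+\eps)n$.
\item[(P3)] $H$ is thick, $|R|\in\{2,3\}$, no vertex is adjacent to all of $R$,
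and
\[
\sum_{v\in R}|T_v|-\kappa\Bigl|\bigcap_{v\in R}T_v\Bigr|
\le\Bigl(\frac{|R|}2-\eps\Bigr)n.
\]
\end{enumerate}
\end{definition}

There are $O(n^3)$ candidates, so we can find a peelable set, or see that there is
none, in polynomial time. The next lemma shows that the directions of the arcs of
a thick diagram cost almost nothing to record.

\begin{lemma}[Recovering directions]\label{lem:directions}
Let $H$ be thick and $|R|\le q$. One can compute in polynomial time a list of
$O(1)$ arcs which, together with $H-R$ and the sets $N(u)\cap R$ for $u\notin R$,
allows $H$ to be rebuilt in polynomial time.
\end{lemma}

\begin{proof}
List the arcs inside $R$. For each $v\in R$, choose greedily a maximal set
$A_v\subseteq N(v)\setminus R$ such that the sets $N(a)\setminus R$, for
$a\in A_v$, are pairwise disjoint. Each of these sets has at least
$\delta n-q\ge\delta n/2$ elements, so $|A_v|\le2/\delta$. List the arcs between
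$v$ and $A_v$.

Let $u\notin R\cup A_v$ be a neighbour of $v$. By maximality, $u$ and some
$a\in A_v$ have a common neighbour $z\notin R$. We can find $a$ and $z$ in $H-R$.
Lemma~\ref{lem:cycles} then gives
$\operatorname{sg}(v,u)=\operatorname{sg}(v,a)+\operatorname{sg}(a,z)
+\operatorname{sg}(z,u)$, and the three signs on the right are known.
\end{proof}

\begin{lemma}[Describing a peeled set]\label{lem:describe}
There is an integer constant $c$ with the following property. Put
\[
D_{\rho,j}(n)=\Bigl\lfloor n^c\,b^{\lceil(\rho/2-\eps)n\rceil}\,w^{-j}\Bigr\rfloor.
\]
Let $R$ be a peelable set of size $\rho$, and let $j$ be the number of arcs with
an end in $R$. One can compute in polynomial time an integer
$y\in[0,D_{\rho,j}(n))$ such that $H$ can be rebuilt in polynomial time from
$\rho$, $j$, $y$ and the relabelled diagram $H-R$.
\end{lemma}

\begin{proof}
The integer $y$ consists of a header and a body. The header contains $R$. In cases
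(P2) and (P3) it also contains the list from Lemma~\ref{lem:directions}, and in
case (P3) the sets $Q_v$ for $v\in R$. It consists of $O(1)$ labels, so it takes at
most $n^{c-1}$ values for a suitable $c$.

The body records how each vertex $u\notin R$ is joined to $R$. Let $j'$ be the
number of arcs between $R$ and its complement. In each case we place the body in a
family that is determined by the header, $j'$ and $H-R$, and whose total weight is
at most $W=b^{(\rho/2-\eps)n}$.

\emph{Case (P1).} The body is the set of neighbours of $v$, with the directions of
the arcs. The bodies with $j'=j<\delta n$ arcs have total weight at most
$\binom nj(2w)^j\le b^{n/4}\le W$.

\emph{Case (P2).} The body consists of the set $X=T_v\setminus R$ and the sets
$N(u)\cap R$. These sets have size at most two for $u\in X$, and fewer than
$(1/2-\eps)n$ vertices lie outside $X\cup R$. The bodies with these two properties
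have total weight at most
\[
2^n\,(1+qw)^{2n}\,b^{q(1/2-\eps)n}\le b^{(q/2-\eps)n}=W,
\]
by the choice of $q$.

\emph{Case (P3).} For $v\in R$, let $T'_v$ be the set of vertices outside $R$ that
have no neighbour in $Q_v\setminus R$. This set is determined by the header and
$H-R$. It contains $N(v)\setminus R$, and it is contained in $T_v$ because
$|Q_v\cap R|\le2$. The body consists of the sets $N(u)\cap R$. Each of them is a
subset of $\{v\in R:u\in T'_v\}$, and none is equal to $R$. Replacing $T'_v$ by
$T_v$ can only add possibilities. The total weight is therefore at most
\[
b^{\sum_{v\in R}|T_v|}\bigl(1-(w/b)^\rho\bigr)^{|\bigcap_{v\in R}T_v|}
\le b^{\sum_{v\in R}|T_v|-\kappa|\bigcap_{v\in R}T_v|}\le W.
\]

At most three arcs lie inside $R$, since $Q_v$ contains none. The header lists
them, so it determines $j'$ from $j$. The number of bodies with $j'$ arcs in the
family is at most $Ww^{-j'}\le\alpha^{-3}Ww^{-j}\le nWw^{-j}$. A body is a word over
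a bounded alphabet, with one letter for each $u\notin R$. The family is defined by
a set of permitted letters at each position and by conditions on at most two
counts, namely the number of arcs and $|X|$. Dynamic programming over the
positions therefore computes the lexicographic rank of a body, and the body of a
given rank, in polynomial time. Combining the header and this rank in mixed radix
gives $y<D_{\rho,j}(n)$. The diagram is rebuilt directly in case (P1), and by
Lemma~\ref{lem:directions} in the other two cases.
\end{proof}

\subsection{Diagrams that cannot be peeled}

\begin{theorem}[Peeling process]\label{thm:structure}
Let $n\ge n_0$. A diagram $H\in\cP_n$ with no peelable set is connected and has a
layering with at most four layers.
\end{theorem}

\begin{proof}
Since (P1) and (P2) do not apply, $H$ is thick and $t_v:=|T_v|/n\le1/2+\eps$ for
every $v$. Let $d(x,y)=|T_x\mathbin\triangle T_y|/n$. This function satisfies the
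triangle inequality. Recall that $\eps=\kappa/100\le0.01$.

\emph{Pairs.} Suppose that $x\ne y$ have no common neighbour, and let
$i=|T_x\cap T_y|/n$. Since (P3) does not apply, $t_x+t_y-\kappa i>1-\eps$. It follows
that $\kappa i<3\eps$, so $i<0.03$. It also follows that
\begin{equation}\label{eq:far}
t_x>1/2-2\eps\ge0.48
\qquad\text{and}\qquad
d(x,y)=t_x+t_y-2i>0.93.
\end{equation}
Adjacent vertices have no common neighbour, and every vertex has a neighbour. Thus
$t_x>0.48$ for all $x$. If instead $x$ and $y$ have a common neighbour $z$, then
by~\eqref{eq:far} both $T_x$ and $T_y$ differ from $[n]\setminus T_z$ in fewer than
$0.07n$ elements. Hence
\begin{equation}\label{eq:near}
d(x,y)<0.14\qquad\text{whenever $x$ and $y$ have a common neighbour.}
\end{equation}

\emph{Two classes.} Fix a vertex $x_0$. Let $A$ be the set of vertices that have a
common neighbour with $x_0$, so that $x_0\in A$, and let $B=[n]\setminus A$. Two
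vertices of $A$ satisfy $d<0.28$ by~\eqref{eq:near}. Two vertices of $B$ satisfy
$d<0.14$, because by~\eqref{eq:far} both of their sets differ from
$[n]\setminus T_{x_0}$ in fewer than $0.07n$ elements. By~\eqref{eq:far} again, any
two vertices of the same class must have a common neighbour. In particular they
are not adjacent, and they satisfy~\eqref{eq:near}. So every arc joins $A$ to $B$,
and $H$ is connected.

\emph{Triples.} Let $x,y,z$ be distinct vertices of $A$, and let
$i=|T_x\cap T_y\cap T_z|/n$. Then $i\ge t_x-d(x,y)-d(x,z)>0.2$. If the three had no
common neighbour, the failure of (P3) would give $3/2+3\eps-\kappa i>3/2-\eps$, that
is, $i<0.04$. Hence any three vertices of $A$, distinct or not, have a common
neighbour.

\emph{The layering.} For $a,a'\in A$, put
$\Delta(a,a')=\operatorname{sg}(a,z)+\operatorname{sg}(z,a')$, where $z$ is a common
neighbour. By Lemma~\ref{lem:cycles}, the value does not depend on $z$. Using a
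common neighbour of $x_0$, $a$ and $a'$, we see that
$\Delta(x_0,a')=\Delta(x_0,a)+\Delta(a,a')$. Define $h(a)=\Delta(x_0,a)$ for
$a\in A$. For $z\in B$, define $h(z)=h(a)+\operatorname{sg}(a,z)$, where $a$ is a
neighbour of $z$. Another neighbour $a'$ gives the same value, since
\[
h(a')-h(a)=\Delta(a,a')=\operatorname{sg}(a,z)-\operatorname{sg}(a',z).
\]
Thus $h$ is a layering. It is even on $A$ and odd on $B$. Two vertices of the same
class have a common neighbour, so their values differ by at most $2$. Therefore
$h$ takes at most four values, and these are consecutive because $H$ is connected.
\end{proof}

\subsection{A sequential specification}

Iterating Theorem~\ref{thm:structure} writes every diagram as a sequence of peeled
sets followed by a core, which is either layered or of bounded size. We do not try
to count the sequences that really occur. Instead, we embed them in a larger class
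that is easy to count.

\begin{definition}
The class $\cU_n$ of \emph{codes} is $\cP_n$ for $n<n_0$. For $n\ge n_0$, it is the
disjoint union of $\cK_n$, $\cL_n$, and the set of tuples $(\rho,j,y,C)$ with
\[
\rho\in\{1,2,3,q\},\qquad0\le j\le\rho n,\qquad0\le y<D_{\rho,j}(n),
\qquad C\in\cU_{n-\rho}.
\]
The number of arcs of such a tuple is defined to be $j$ plus that of $C$.
\end{definition}

For $n\ge n_0$ we thus have
\begin{equation}\label{eq:U}
U_{n,m}=K_{n,m}+L_{n,m}+\sum_{\rho\in\{1,2,3,q\}}\ \sum_{j=0}^{\rho n}
D_{\rho,j}(n)\,U_{n-\rho,\,m-j}.
\end{equation}
Algorithm~\ref{algo:code} passes from diagrams to codes and back. The symbol
$\bot$ denotes failure.

\begin{algorithm}[ht]
\DontPrintSemicolon
\Fn{$\Enc(H)$}{
  \lIf{$H$ has fewer than $n_0$ vertices}{\KwRet{$H$}}
  \If{$H$ is connected and has a layering with at most four layers}{
    \KwRet{$(h,H)$, where $h$ is the layering with minimum $1$}\;
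  }
  $R\gets$ the lexicographically first peelable set of $H$\;
  compute $\rho$, $j$ and $y$ as in Lemma~\ref{lem:describe}\;
  \KwRet{$(\rho,j,y,\Enc(H-R))$}\;
}
\Fn{$\Dec(C)$}{
  starting from the core of $C$, restore the peeled sets by
  Lemma~\ref{lem:describe}\;
  \lIf{this yields a diagram $H$ with $\Enc(H)=C$}{\KwRet{$H$}}
  \KwRet{$\bot$}\;
}
\caption{Encoding and decoding a diagram}\label{algo:code}
\end{algorithm}

\begin{lemma}[Correctness and complexity of Algorithm~\ref{algo:code}]
\label{lem:code}
The function $\Enc$ is an injection from $\cP_n$ to $\cU_n$ that preserves the
number of arcs. The function $\Dec$ inverts it on its image and returns $\bot$
elsewhere. Both run in polynomial time. The numbers $U_{n,m}$, and a bijection
between the codes with $m$ arcs and $[0,U_{n,m})$, can be computed in polynomial
time, and so can the inverse bijection.
\end{lemma}

\begin{proof}
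The set $R$ exists by Theorem~\ref{thm:structure}. By Lemma~\ref{lem:describe} and
induction, the code determines the diagram and has the same number of arcs. There
are at most $n$ peeling steps, each taking polynomial time. On an arbitrary code,
$\Dec$ gives up as soon as a step is malformed or exceeds the time bound of
Lemma~\ref{lem:describe}. Its final test rejects every code outside the image.

A code has $O(n^2)$ arcs and the numbers in~\eqref{eq:U} have polynomial length,
so the recurrence can be evaluated in polynomial time. A pair in $\cK_n$ or $\cL_n$
is specified by its layer sizes, an ordered partition of $[n]$ with these sizes,
and a subset of the pairs of vertices in consecutive layers. Such data are counted
by multinomial and binomial coefficients, and are ranked and unranked in the usual
way. The tuples are ranked recursively, following~\eqref{eq:U}.
\end{proof}

\begin{lemma}[Almost every code is used]\label{lem:tight}
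Both $U_n(w)-K_n(w)$ and $U_n(w)-P_n(w)$ are negligible.
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:U} by $w^m$ and sum over $m$. For $n\ge n_0$ this gives
\[
U_n(w)\le K_n(w)+L_n(w)+\sum_{\rho\in\{1,2,3,q\}}
(\rho n+1)\,n^c\,b^{(\rho/2-\eps)n+1}\,U_{n-\rho}(w).
\]
Let $u_n=U_n(w)/K_n(w)$. By Lemma~\ref{lem:layers}(b), we have
$K_{n-\rho}(w)=O(b^{-\rho n/2})K_n(w)$. With Lemma~\ref{lem:layers}(c), we obtain
\[
1\le u_n\le1+O(e^{-\gamma n})+O\bigl(n^{c+1}b^{-\eps n}\bigr)\max_{k<n}u_k.
\]
Beyond some constant value of $n$, the right-hand side is at most
$2+\frac12\max_{k<n}u_k$. So the sequence $u_n$ is bounded, uniformly in $w$.
Inserting this bound in the same inequality gives $u_n=1+O(e^{-\gamma n})$.
Finally, $P_n(w)$ is at most $U_n(w)$ and at least the weight of the proper pairs
of $\cK_n$. Lemma~\ref{lem:layers}(d) completes the proof.
\end{proof}

\section{Exact size sampling}\label{sec:exact}

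We first draw a uniform code and decode it, which already takes expected
polynomial time. We then reduce the cost to $O(n^2)$, and finally treat some
related classes.

\subsection{Rejection sampling}

Taking $w=1$ in Lemmas~\ref{lem:code} and~\ref{lem:tight}, and listing the codes
by their number of arcs, gives the following.

\begin{theorem}[Encoding]\label{thm:code}
There is an injection from the partial orders on $[n]$ to the integers in
$[0,U_n)$, where $U_n=(1+O(e^{-\gamma n}))P_n$. The number $U_n$, the injection,
membership in its image and its inverse are all computable in deterministic
polynomial time. In particular, for large $n$, partial orders can be encoded and
decoded in polynomial time with $\lceil\log_2P_n\rceil+1$ bits.
\end{theorem}

Other values of $w$ allow us to prescribe the number of covering pairs.

\begin{theorem}[Prescribed number of covering pairs]\label{thm:nm}
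Fix $\alpha\in(0,1/8]$, and let $\alpha n^2\le m\le(1/4-\alpha)n^2$. The number of
partial orders on $[n]$ with $m$ covering pairs is
\[
P_{n,m}=\bigl(1+O(e^{-\gamma n})\bigr)
\sum_{s=0}^n\binom ns2^{n-s}\binom{s(n-s)}m.
\]
An exactly uniform such order can be drawn in expected polynomial time, with
$\log_2P_{n,m}+O(1)$ random bits on average.
\end{theorem}

\begin{proof}
We may assume that $\alpha$ is rational and that $n$ is large. Let
$M=\lfloor n^2/4\rfloor$ and $w=m/(M-m)$, which lies in $[\alpha,1/\alpha]$. The
binomial distribution with parameters $M$ and $w/b=m/M$ has its mode at $m$. Hence
$\binom Mmw^m\ge b^M/(M+1)$. The term $s=\lfloor n/2\rfloor$ of~\eqref{eq:K} and
Lemma~\ref{lem:layers}(a) now give
\[
K_{n,m}\,w^m=\Omega\bigl(K_n(w)/n^2\bigr).
\]
Define the codes with this value of $w$. The differences $U_{n,k}-K_{n,k}$ and
$U_{n,k}-P_{n,k}$ are nonnegative for every $k$. By Lemma~\ref{lem:tight}, both
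$(U_{n,m}-K_{n,m})w^m$ and $(U_{n,m}-P_{n,m})w^m$ are therefore negligible. So
$U_{n,m}$, $K_{n,m}$ and $P_{n,m}$ agree up to factors $1+O(n^2e^{-\gamma n})$, which
proves the formula.

To sample, draw uniform codes with $m$ arcs until one decodes. In each round, every
diagram with $m$ arcs has probability $1/U_{n,m}$, so the output is uniform. A
round takes expected polynomial time and at most $\log_2U_{n,m}+2$ bits on average.
The expected number of rounds is $U_{n,m}/P_{n,m}=1+O(n^2e^{-\gamma n})$.
\end{proof}

\subsection{Choosing the sizes before the arcs}

From now on $w=1$. Computing $U_n$ and running $\Dec$ take more than quadratic
time, but neither is needed for a code in $\cK_n$. Algorithm~\ref{algo:sample}
first decides whether the code lies in $\cK_n$. If it does, the algorithm fixes
the layers and then spends exactly one bit on each possible arc. We write
\[
k_s=\binom ns2^{(s+1)(n-s)},\qquad\text{so that}\qquad K_n=\sum_{s=0}^nk_s.
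\]
By Lemma~\ref{lem:tight}, there are constants $n_*\ge n_0$ and $\eta>0$, with
$\eta$ rational, such that
\begin{equation}\label{eq:p}
p_n:=1-K_n/U_n\le2^{-\lceil\eta n\rceil}\qquad\text{for all }n\ge n_*.
\end{equation}
These two constants are built into the algorithm. For $n<n_*$ we simply draw
uniform codes until one decodes, at bounded expected cost.

\begin{algorithm}[ht]
\DontPrintSemicolon
\Fn{$\textsc{UnifPoset}(n)$}{
  \Repeat{$H\ne\bot$}{
    \eIf{$\mathrm{Bernoulli}(p_n)$\label{line:branch}}{
      $H\gets\Dec(C)$, for a uniform $C\in\cU_n\setminus\cK_n$\;
    }{
      draw $s$ with probability $k_s/K_n$\label{line:s}\;
      choose layer $2$ uniformly among the subsets of $[n]$ of size
      $s$\label{line:subset}\;
      place each other vertex in layer $1$ or $3$ by a fair bit\;
      form $H$ by keeping each of the $s(n-s)$ possible arcs by a fair bit\;
      \lIf{$H$ is disconnected or layer $1$ is empty}{$H\gets\bot$}
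    }
  }
  \KwRet{the partial order with diagram $H$}\;
}
\caption{Exact-size sampler for partial orders, for $n\ge n_*$}\label{algo:sample}
\end{algorithm}

\begin{lemma}[Correctness of Algorithm~\ref{algo:sample}]\label{lem:ok}
Algorithm~\ref{algo:sample} returns a uniform partial order on $[n]$, after
$U_n/P_n$ rounds on average.
\end{lemma}

\begin{proof}
A given pair in $\cK_n$ whose middle layer has size $s$ is drawn in a given round
with probability
\[
\frac{K_n}{U_n}\cdot\frac{k_s}{K_n}\cdot\binom ns^{-1}2^{-(n-s)}\,2^{-s(n-s)}
=\frac1{U_n}.
\]
Each of the other codes also has probability $1/U_n$. A pair in $\cK_n$ lies in
the image of $\Enc$ exactly when it is proper, and this is the test that the second
branch applies. By Lemma~\ref{lem:code}, each round produces each diagram with
probability $1/U_n$.
\end{proof}

\begin{lemma}[Complexity of Algorithm~\ref{algo:sample}]\label{lem:cost}
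One round of Algorithm~\ref{algo:sample} can be performed in expected time
$O(n^2)$, with $\log_2K_n+O(1)$ random bits on average. This includes computing the
order relation from the diagram.
\end{lemma}

\begin{proof}
On line~\ref{line:branch}, reveal the binary digits of a uniform real number in
$[0,1)$ one at a time, in order to compare it with $p_n$. If a digit $1$ appears
among the first $\lceil\eta n\rceil$, then the number is at least $p_n$
by~\eqref{eq:p}, and we take the second branch at once. Only otherwise do we compute
$p_n$, finish the comparison and, if necessary, run the first branch. This work has
polynomial expected cost, and it is needed with probability
$2^{-\lceil\eta n\rceil}$. So line~\ref{line:branch} and the first branch cost $O(1)$
time and bits on average.

We turn to line~\ref{line:s}. All the coefficients $\binom ns$ are obtained in time
$O(n^2)$ from the ratios of consecutive ones. Each $k_s$ is a shifted integer of at
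most $n+1$ bits, so their sum $K_n$ is also obtained in time $O(n^2)$, the cost of
the carries being amortised. Since $(s+1)(n-s)=(n+1)^2/4-(s-\frac{n-1}2)^2$,
comparison with $s=\lfloor n/2\rfloor$ gives
\[
k_s/K_n\le2^{1/4-(s-(n-1)/2)^2}.
\]
Go through the values of $s$ by increasing distance from $(n-1)/2$. Accept each one
with probability $k_s$ divided by the total of the weights not yet discarded. By
the last bound, the expected number of tests is $O(1)$. Each test involves integers
of $O(n^2)$ bits, and so takes expected time $O(n^2)$ and $O(1)$ random bits on
average.

On line~\ref{line:subset}, draw a uniform integer below $\binom ns$ and unrank it.
This takes at most $\log_2\binom ns+2$ bits on average, and $O(n)$ operations of
cost $O(n)$. The next two lines use $(s+1)(n-s)$ bits. Given $s$, these three lines
thus use at most $\log_2k_s+2\le\log_2K_n+2$ bits on average.

Connectivity is tested in time $O(n^2)$. To compute the order relation, take each
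$x$ in layer $1$ and each $y$ in layer $3$, and scan layer $2$ until a vertex $z$
with $x\to z\to y$ is found. Each $z$ succeeds independently with probability $1/4$,
so a scan takes at most four steps on average.
\end{proof}

We have $U_n/P_n=1+O(e^{-\gamma n})$ and $\log_2K_n=\log_2P_n+o(1)$ by
Lemma~\ref{lem:tight}. Wald's identity and Lemmas~\ref{lem:ok} and~\ref{lem:cost}
give our main result.

\begin{theorem}[Optimal exact-size sampling]\label{thm:main}
An exactly uniform partial order on $[n]$ can be drawn in expected time $O(n^2)$,
without preprocessing, using $\log_2P_n+O(1)$ random bits on average.
\end{theorem}

\subsection{Topologies and unlabelled structures}

Topologies on a finite set correspond bijectively to preorders, and we represent
them in that way. It is known that almost all preorders are partial
orders~\cite{Erne} and that almost all partial orders are rigid~\cite{Promel}. We
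only need to give codes to the exceptions. For unlabelled structures we use the
method of Dixon and Wilf~\cite{DW}, in the form given to it by
Wormald~\cite{Wormald}.

\begin{theorem}\label{thm:unlabelled}
Each of the following can be drawn exactly uniformly in expected time $O(n^2)$,
with $n^2/4+O(n)$ random bits on average: a topology on $[n]$; an isomorphism class
of partial orders on $n$ points; a homeomorphism class of topologies on $n$ points.
\end{theorem}

\begin{proof}
Suppose that we enlarge $\cP_n$ by some further objects, and give them distinct
codes in a new class of negligible size. Suppose also that this class can be
counted and unranked, and the objects encoded and decoded, in polynomial time. We
add the new codes to the first branch of Algorithm~\ref{algo:sample}.
Then~\eqref{eq:p} still holds, with new constants, and so do the proofs of
Lemmas~\ref{lem:ok} and~\ref{lem:cost}. It remains to supply such codes. We use
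$U_k=O(K_k)$ and the bound $K_{n-j}\le2^{-j(n-1)/4}K_n$, which follows from
Lemma~\ref{lem:layers}(b).

\emph{Topologies.} A preorder that is not a partial order has $n-j$ equivalence
classes for some $j\in[n-1]$. List the $j$ points that are not the smallest label in
their class, each with that smallest label. Then append the code of the quotient
order. The number of codes of this form is
\[
\sum_{j=1}^{n-1}n^{2j}\,U_{n-j}
=O(K_n)\sum_{j=1}^{n-1}\bigl(n^2\,2^{-(n-1)/4}\bigr)^j,
\]
which is negligible. In particular, all preorders on $[n]$ have codes in a class of
size $O(K_n)$.

\emph{Unlabelled structures.} Consider the pairs $(X,\sigma)$, where $X$ is a
diagram (respectively, a preorder) on $[n]$ and $\sigma$ is an automorphism of $X$.
Each isomorphism class accounts for exactly $n!$ pairs. A uniform pair therefore
gives a representative of a uniform class. Pairs with $\sigma=\mathrm{id}$ already
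have codes.

Suppose that $\sigma$ moves $k\ge2$ points, and let $\rho=\lceil k/100\rceil$. By
taking alternate points on each nontrivial cycle, we find a set of at least $k/3$
points that is disjoint from its image. Make this choice by a fixed rule, and let
$R$ consist of the $\rho$ smallest points of the set. If $x\in R$ and
$y\notin R\cup\sigma^{-1}(R)$, then $\sigma(x)$ and $\sigma(y)$ both lie outside $R$.
The relation between $x$ and $y$ can then be read from $X-R$. At most $2\rho^2$
other pairs meet $R$, and two bits describe each of them. Thus $(X,\sigma)$ is
specified by the $k$ pairs $(x,\sigma(x))$ with $\sigma(x)\ne x$, by $4\rho^2$ bits,
and by a code for $X-R$. Since $k\le100\rho$ and $4\rho\le n/25+4$, the number of
such codes is at most
\[
\sum_{k=2}^nn^{2k}\,2^{4\rho^2}\,O(K_{n-\rho})
\le O(K_n)\sum_{k=2}^n
\bigl(n^{200}\,2^{n/25+4-(n-1)/4}\bigr)^{\lceil k/100\rceil},
\]
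which is negligible.

In both constructions, we decode by rebuilding the object, checking that it belongs
to the class, and checking that it encodes to the given code. All of this takes
polynomial time, and no isomorphism test is needed. Finally,
$\log_2K_n=n^2/4+O(n)$.
\end{proof}

\section{Implementation considerations}\label{sec:impl}

The algorithms use only fair bits and exact integer arithmetic, so there is no
numerical error. The second branch of Algorithm~\ref{algo:sample} is also easy to
program. The obstacle to practical use lies in the constants. For $w=1$ one may
take $\kappa=1/6$, and our conditions then require $q$ to exceed $10^4$. The
threshold $n_*$ is far larger. Below that threshold the sampler is still exact, but
we claim no useful bound on its running time. We have not optimised the constants
or implemented the algorithm. For the sizes met in simulations such as those
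of~\cite{HRSS}, it does not replace Markov chain methods.

\section{Conclusion and perspectives}

Partial orders can be sampled exactly, in quadratic expected time and within a
bounded number of bits of the entropy, although no efficient way of counting them
is known. Unlike that of~\cite{GGP}, our approach does not need an exact specification. It
is enough to have a specification that contains every object once and wastes
little weight, together with an efficient test for the wasted codes.

Several questions remain. The first is to find peeling rules sharp enough to give a
practical exact sampler when $n$ is a few hundred. The second concerns orders with
$o(n^2)$ covering pairs, for which the weight $w$ must tend to zero and our peeled
sets no longer have bounded size. One may also prescribe the number of comparable
pairs, in which case typical orders can have more than three layers~\cite{PST}.
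Finally, our codes determine $P_n$ only up to an exponentially small relative error.
We do not know whether $P_n$ can be computed exactly in time $2^{o(n^2)}$.

\begin{thebibliography}{99}

\bibitem{Ayala} R.~Ayala. The number of labeled partial orders and topologies on
19 points. arXiv:2606.31526, 2026.

\bibitem{Brightwell} G.~Brightwell. Models of random partial orders. In
\emph{Surveys in Combinatorics, 1993}, pages 53--83. Cambridge University Press,
1993.

\bibitem{BPS} G.~Brightwell, H.~J. Pr\"omel and A.~Steger. The average number of
linear extensions of a partial order. \emph{J. Combin. Theory Ser. A},
73:193--206, 1996.

\bibitem{BM} G.~Brinkmann and B.~D. McKay. Posets on up to 16 points.
\emph{Order}, 19:147--179, 2002.

\bibitem{DW} J.~D. Dixon and H.~S. Wilf. The random selection of unlabeled graphs.
\emph{J. Algorithms}, 4:205--213, 1983.

\bibitem{DFLS} P.~Duchon, P.~Flajolet, G.~Louchard and G.~Schaeffer. Boltzmann
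samplers for the random generation of combinatorial structures. \emph{Combin.
Probab. Comput.}, 13:577--625, 2004.

\bibitem{EKR} P.~Erd\H{o}s, D.~J. Kleitman and B.~L. Rothschild. Asymptotic
enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie
Combinatorie (Rome, 1973), Tomo II}, pages 19--27, 1976.

\bibitem{Erne} M.~Ern\'e. Struktur- und Anzahlformeln f\"ur Topologien auf
endlichen Mengen. \emph{Manuscripta Math.}, 11:221--259, 1974.

\bibitem{FZV} P.~Flajolet, P.~Zimmermann and B.~Van Cutsem. A calculus for the
random generation of labelled combinatorial structures. \emph{Theoret. Comput.
Sci.}, 132:1--35, 1994.

\bibitem{GGP} W.~Gabryelski, Z.~Go{\l}\k{e}biewski and M.~P\'epin. Boltzmann
sampling and optimal exact-size sampling for directed acyclic graphs.
arXiv:2602.08471, 2026.

\bibitem{HRSS} J.~Henson, D.~Rideout, R.~D. Sorkin and S.~Surya. Onset of the
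asymptotic regime for (uniformly random) finite orders. \emph{Exp. Math.},
26:253--266, 2017.

\bibitem{KR} D.~J. Kleitman and B.~L. Rothschild. Asymptotic enumeration of partial
orders on a finite set. \emph{Trans. Amer. Math. Soc.}, 205:205--220, 1975.

\bibitem{KY} D.~E. Knuth and A.~C. Yao. The complexity of nonuniform random number
generation. In \emph{Algorithms and Complexity: New Directions and Recent Results},
pages 357--428. Academic Press, 1976.

\bibitem{KS} P.~Kozie{\l} and M.~Sulkowska. Uniform random posets. \emph{Inform.
Sci.}, 515:294--301, 2020.

\bibitem{Lumbroso} J.~Lumbroso. Optimal discrete uniform generation from coin
flips, and applications. arXiv:1304.1916, 2013.

\bibitem{MN} J.~I. Munro and P.~K. Nicholson. Succinct posets.
\emph{Algorithmica}, 76:445--473, 2016.

\bibitem{Promel} H.~J. Pr\"omel. Counting unlabeled structures. \emph{J. Combin.
Theory Ser. A}, 44:83--93, 1987.

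\bibitem{PST} H.~J. Pr\"omel, A.~Steger and A.~Taraz. Phase transitions in the
evolution of partial orders. \emph{J. Combin. Theory Ser. A}, 94:230--275, 2001.

\bibitem{Twenty} \emph{The number of labeled partial orders and topologies on 20
points}. arXiv:2612.07927, 2026.

\bibitem{Wormald} N.~C. Wormald. Generating random unlabelled graphs. \emph{SIAM J.
Comput.}, 16:717--727, 1987.

\end{thebibliography}

\end{document}
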